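\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}

\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ind}{\mathrm{index}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title[Linear syzygies of general points]
{On linear syzygies of\\ general points in projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the minimal free resolution of $\gamma$ general points of $\PP^{n-1}$ when the points lie on quadrics.
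We prove that it is linear for $(1+o(1))\,n^2/\gamma$ steps as $n^2/\gamma\to\infty$,
which is the number predicted by the minimal resolution conjecture.
We also show that its linear strand has length of order $n^2/\gamma$.
\end{abstract}

\maketitle

\section{Introduction}

Syzygies of finite sets control those of curves through hyperplane sections, and they serve as invariants of linear codes.
The basic vanishing result is a theorem of Green and Lazarsfeld,
which gives a linear bound on the number of points that guarantees a given number of linear steps in the resolution.
For general points a dimension count predicts a quadratic bound.
In this paper we prove that this prediction is asymptotically correct.

Let $K$ be an infinite field of any characteristic, $V$ a $K$-vector space of dimension $n$, and $S=\Sym(V)$.
Throughout the introduction, $Z$ is a set of $\gamma$ general points of $\PP^{n-1}$, where
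$$n\le \gamma\le \binom{n+1}{2}.$$
We write $\beta_{i,j}=\dim_K\Tor_i^S(S/I_Z,K)_j$.
Apart from $\beta_{0,0}$, only the numbers $\beta_{i,i+1}$ and $\beta_{i,i+2}$ can be non-zero.
The former make up the \textit{linear strand}, whose \textit{length} is the largest $i$ with $\beta_{i,i+1}\ne0$, or $0$ if there is none.
The Hilbert function of $Z$ gives
\begin{equation}\label{euler}
\beta_{p,p+1}-\beta_{p-1,p+1}=\binom{n-1}{p-1}\left(\frac{n(n+1)}{p+1}-\gamma\right)
\quad\mbox{for }1\le p\le n.
\end{equation}
The set $Z$ has \textit{property $N_p$} if $\beta_{i,i+2}=0$ for $0\le i\le p$.
For $p\ge1$ this says that $I_Z$ is generated by quadrics and that the first $p$ free modules in its resolution are generated in the lowest possible degrees.
The \textit{Green--Lazarsfeld index} $\ind(Z)$ is the largest $p$ for which $N_p$ holds.
The following result of \cite{GL} needs only linearly general position.

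\begin{theorem}[Green--Lazarsfeld]\label{gl}
If $\gamma\le 2n-1-p$, then $Z$ has property $N_p$.
\end{theorem}

Lorenzini's minimal resolution conjecture \cite{Lo} asserts that one of the two Betti numbers in \eqref{euler} is always zero.
It thus predicts that $\ind(Z)$ and the length of the linear strand are both $n^2/\gamma+O(1)$.
The conjecture holds in $\PP^3$ and $\PP^4$ \cite{BG,Wa},
and its version for an arbitrary number of points holds when that number is very large compared with $n$ \cite{HS}.
However, Eisenbud and Popescu \cite{EP} disproved it, and further counterexamples were found in \cite{EPSW}.

\begin{theorem}[Eisenbud--Popescu--Schreyer--Walter]\label{epsw}
Suppose $n\ge7$ and $n\ne10$. The minimal resolution conjecture fails if
$$n+1+\sqrt{n+1}\le\gamma\le n+\tfrac12\big(1+\sqrt{8n-7}\big).$$
\end{theorem}

This leaves the problem of how far the resolution can be from the predicted one.
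Special values of $\gamma$ and $p$ are treated in \cite{CRV,FL,Lo}.
In characteristic zero, the theorems of Voisin \cite{Vo} and Farkas--Kemeny \cite{FK} on curves give precise information when $\gamma$ is close to $2n$.
To our knowledge, even the orders of magnitude of the index and of the length of the linear strand were not known in general.
The problem also arises in cryptography: the analysis of Randriambololona's distinguisher for Goppa codes \cite{Ra}
relies on the heuristic that the conjecture is nearly true for the points defined by a random code.

Our main result, proved in Section 3, is the following.

\begin{theorem}\label{main}
Let $p\ge1$. The set $Z$ has property $N_{p-1}$ if one of the following holds.
\begin{itemize}
\item[(i)] $\displaystyle\gamma\le \frac{n^2}{p+57p^{2/3}}-2$.
\item[(ii)] $\displaystyle\gamma\le \frac{n^2}{(\sqrt p+1)^2}-\frac{3n}{2}$.
\end{itemize}
\end{theorem}

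By \eqref{euler}, property $N_{p-1}$ with $p\le n$ requires $\gamma\le n(n+1)/(p+1)$.
So (i) is asymptotically sharp as $p\to\infty$, uniformly in $n$.
Bound (ii) has better constants when $p$ is small compared with $n$.
In particular we obtain the asymptotic value of the index.

\begin{corollary}\label{index}
Suppose $\gamma>n$ and set $t=n^2/\gamma$. Then
$$t-57t^{2/3}-4\le \ind(Z)\le t-1.$$
\end{corollary}

For the other row of the Betti table our bound is not as precise: it exceeds the predicted one by a factor of about $2$ when $\gamma/n$ is large.

\begin{theorem}\label{strand}
Let $p\ge1$. If $\gamma\ge n\lceil 2n/p\rceil$, then $\beta_{p,p+1}=0$.
\end{theorem}

The two theorems confine any failure of the minimal resolution conjecture to a window of homological degrees, and bound its size inside the window.

\begin{corollary}\label{window}
Set $t=n^2/\gamma$, and let $1\le p\le n$.
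\begin{itemize}
\item[(i)] The length of the linear strand is at least $t-2$ and less than $2n/\lfloor\gamma/n\rfloor\le4t$.
\item[(ii)] If $p\le t-57t^{2/3}-2$ or $p\ge 2n/\lfloor\gamma/n\rfloor$, then $\beta_{p,p+1}\,\beta_{p-1,p+1}=0$.
\item[(iii)] For every $p$ one has $\min\{\beta_{p,p+1},\beta_{p-1,p+1}\}\le 60\,p^{-1/3}\,n\binom np$.
\end{itemize}
\end{corollary}

Here $n\binom np$ is the dimension of the Koszul term $\bigwedge^pV\otimes V$.
We expect that the remaining factor can be removed, but we have not proved this.

\begin{conjecture}\label{conj}
The length of the linear strand of $Z$ is $(1+o(1))\,n^2/\gamma$ as $n^2/\gamma\to\infty$.
\end{conjecture}

Our proofs are inductions in the spirit of the m\'ethode d'Horace \cite{HS}.
The main point is to let the two factors of $\bigwedge^pV\otimes V$ shrink at different rates.
The difference between them is a reserve of variables on which a point can be chosen independently of its contraction,
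and a quadratic potential tells us how fast this reserve may be spent.

\section{Koszul maps and specializations of points}

All the statements we prove assert that certain matrices with polynomial entries attain a given rank.
Since $K$ is infinite, we may and do assume that it is algebraically closed.

For a vector space $A$ and $y\in A^*$, let $\iota_y:\bigwedge^pA\to\bigwedge^{p-1}A$ be the contraction.
If $y\ne0$, its image is $\bigwedge^{p-1}(\ker y)$, which is also the kernel of $\iota_y$ on $\bigwedge^{p-1}A$.
Given a second space $C$ and pairs $(y_i,z_i)\in(A^*\setminus\{0\})\times C^*$ for $1\le i\le m$, we define
$$\varphi_p:\ \textstyle\bigwedge^pA\otimes C\longrightarrow\displaystyle\bigoplus_{i=1}^m\textstyle\bigwedge^{p-1}(\ker y_i),
\qquad \omega\otimes v\longmapsto\big(z_i(v)\,\iota_{y_i}\omega\big)_i.$$
The dimension of the target does not depend on the pairs.
Hence the surjectivity of $\varphi_p$ is an open condition, and it is preserved when pairs are deleted.

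\begin{lemma}\label{koszul}
Let $x_1,\dots,x_\gamma\in V^*$ represent a set $Z$ of points that spans $\PP^{n-1}$ and imposes independent conditions on quadrics.
Let $\varphi_p$ be the map given by $A=C=V$ and the pairs $(x_i,x_i)$. Then, for $p\ge1$,
$$\beta_{p-1,p+1}=\dim\operatorname{coker}\varphi_p
\quad\mbox{and}\quad
\beta_{p,p+1}=\dim\ker\varphi_p-\binom n{p+1}.$$
\end{lemma}

\begin{proof}
Let $R=S/I_Z$. Evaluation at the $x_i$ identifies both $R_2$ and $R_3$ with $K^\gamma$.
In degree $p+1$ the Koszul complex of $R$ begins with
$$\textstyle 0\to\bigwedge^{p+1}V\to\bigwedge^pV\otimes V\to\bigwedge^{p-1}V\otimes R_2\to\bigwedge^{p-2}V\otimes R_3.$$
The first non-zero arrow is injective.
The last one is $\bigoplus_i\iota_{x_i}$, so its kernel is the target of $\varphi_p$.
The middle one is $\varphi_p$.
\end{proof}

Subtracting the two equalities gives \eqref{euler}.

We now enlarge the problem. Let $V_1\subset V_2$ be vector spaces of dimensions $r$ and $r+g$.
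We call a quadruple $(p,r,g,\gamma)$ of non-negative integers \textit{good}
if there are $x_1,\dots,x_\gamma\in V_2^*$, all non-zero on $V_1$,
such that the pairs $(x_i|_{V_1},x_i)$ define a surjective map $\varphi_p$ on $\bigwedge^pV_1\otimes V_2$.
Every quadruple with $\gamma=0$ is good, and so is every quadruple with $p=0$ and $r\ge1$.
By Lemma \ref{koszul}, our aim is to show that $(p,n,0,\gamma)$ is good.

The next lemma removes $b$ variables from $V_1$.
Its proof rescales one tensor factor while the other stays fixed,
as is done for the two arguments of $\Tor$ in \cite[Section 2]{CM}.

\begin{lemma}\label{step}
Let $1\le b\le r$ and $0\le m\le\gamma$.
For $0\le j\le\min\{b,p\}$ let $c_j$ be an integer with $0\le c_j\le g$, where $c_0=0$.
Assume that, for each such $j$,
\begin{itemize}
\item[(a)] if $j\ge1$, there are $m$ pairs for which $\varphi_j$ is surjective on $\bigwedge^jK^b\otimes K^{c_j}$;
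\item[(b)] the quadruple $(p-j,\ r-b,\ g+b-c_j,\ \gamma-m)$ is good.
\end{itemize}
Then $(p,r,g,\gamma)$ is good.
\end{lemma}

\begin{proof}
Write $V_1=A\oplus B$ and $V_2=V_1\oplus C$ with $\dim A=b$.
For $x\in V_2^*$, let $x_A$ and $x_B$ be the functionals on $V_1$ that agree with $x$ on the indicated summand and vanish on the other.
We use $m$ points of the first kind, with $x_B=0$ and $x_A\ne0$, and $\gamma-m$ points of the second kind, with $x_B\ne0$.
Such configurations form an irreducible variety $X$.

For $\tau\in K$, let $\varphi^\tau$ be the map $\varphi_p$ defined by the pairs $(x_A,x)$ for the points of the first kind
and $(\tau x_A+x_B,x)$ for those of the second kind.
Let $h_\tau$ act on $V_1$ as multiplication by $\tau$ on $A$ and as the identity on $B$.
Since $\iota_x\circ h_\tau=h_\tau\circ\iota_{\tau x_A+x_B}$ on the exterior algebra,
the maps $\varphi^\tau$ and $\varphi^1$ have the same rank for $\tau\ne0$.
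So it suffices to show that $\varphi^0$ is surjective for some configuration in $X$.

The map $\varphi^0$ is the direct sum, over $0\le j\le\min\{b,p\}$, of maps
$$\psi_j:\ \textstyle\bigwedge^jA\otimes\bigwedge^{p-j}B\otimes V_2\longrightarrow Y_j\oplus Y_j',$$
where
\begin{align*}
Y_j&=\bigoplus_{x\text{ of the first kind}}\textstyle\bigwedge^{j-1}(A\cap\ker x)\otimes\bigwedge^{p-j}B,\\
Y_j'&=\bigoplus_{x\text{ of the second kind}}\textstyle\bigwedge^jA\otimes\bigwedge^{p-j-1}(B\cap\ker x).
\end{align*}
The surjectivity of each $\psi_j$ is an open condition on $X$.
As $X$ is irreducible, we may verify it with a different configuration for each $j$.

Fix $j$, and write $C=C'\oplus C''$ with $\dim C'=c_j$.
Choose the points of the second kind so that they vanish on $C'$ and their restrictions realize (b) for the inclusion $B\subset V_1\oplus C''$.
If $j\ge1$, choose the points of the first kind so that their restrictions to $A$ and $C'$ are the pairs in (a); note that $Y_0=0$.
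Then $\psi_j$ maps $\bigwedge^jA\otimes\bigwedge^{p-j}B\otimes C'$ onto $Y_j\oplus0$.
Its composite with the projection to $Y_j'$ is surjective by (b).
Hence $\psi_j$ is surjective.
\end{proof}

A dimension count shows that (a) requires $c_j\ge jm/b$.
We need to come within a bounded amount of this value, whether or not $b$ divides $m$.
For this we put the points on a curve and use semistability, a technique familiar from \cite{EP,FMP}.

\begin{lemma}\label{elliptic}
Let $1\le j\le b\le m$ and $c=\min\{m,\lfloor jm/b\rfloor+2\}$.
If $\dim A=b$ and $\dim C=c$, then there are $m$ pairs for which $\varphi_j$ is surjective on $\bigwedge^jA\otimes C$.
\end{lemma}

\begin{proof}
If $c=m$, let the $z_i$ be a basis of $C^*$ and let the $y_i$ be arbitrary non-zero functionals.
Assume $c<m$. Then $j\le b-1$. Set
$$\mu=\frac mb,\qquad d=\lfloor\mu(b-1)\rfloor+1,\qquad\nu=\frac d{b-1}.$$
We have $1\le\mu<\nu\le\mu+\frac1{b-1}$, and therefore
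\begin{equation}\label{slopes}
c>j\mu+1\ge j\nu.
\end{equation}

Let $E'$ be an ordinary elliptic curve, and let $\pi:E'\to E$ be its quotient by a group of $b-1$ translations.
Let $\cF$ be the direct image of a line bundle of degree $d$ on $E'$.
It has rank $b-1$ and slope $\nu$, and $\pi^*\cF$ is a direct sum of line bundles of equal degree.
It follows that $\cF$ and all exterior powers of $\cM=\cF^*$ are semistable, since their pullbacks are.
We use repeatedly that a semistable bundle of positive slope on an elliptic curve has no $H^1$.

Since $\nu>1$, the bundle $\cF$ is globally generated.
As $E$ is a curve, $\operatorname{rank}\cF+1=b$ general sections generate it.
Dualizing, we get an exact sequence
$$0\longrightarrow\cM\longrightarrow A\otimes\cO_E\longrightarrow\cL\longrightarrow0,$$
where $\cL$ is a line bundle of degree $d$.
Let $\cB$ be a line bundle of degree $c$, and identify $C$ with $H^0(\cB)$. Consider
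$$\textstyle 0\longrightarrow\bigwedge^j\cM\otimes\cB\longrightarrow\bigwedge^jA\otimes\cB\longrightarrow
\mathcal G\longrightarrow0,\qquad \mathcal G=\bigwedge^{j-1}\cM\otimes\cL\otimes\cB.$$
The bundle on the left has slope $c-j\nu$, which is positive by \eqref{slopes}.
Thus $\bigwedge^jA\otimes C\to H^0(\mathcal G)$ is surjective.

Let $\Gamma$ be a divisor consisting of $m$ distinct points of $E$. The slope of $\mathcal G(-\Gamma)$ is
$$-(j-1)\nu+d+c-m=(b-j)\nu+c-m>(b-j)\mu+j\mu-m=0.$$
Thus $H^0(\mathcal G)\to H^0(\mathcal G|_\Gamma)$ is surjective too.
The composite of the two maps is $\varphi_j$ for the pairs obtained by evaluating $A\to\cL$ and $C\to\cB$ at the points of $\Gamma$.
\end{proof}

For the linear strand we use a different description of syzygies.
Let $U_0\subset U_1\subset U$ be vector spaces, and let $U_0^\perp\subset U^*$ be the annihilator of $U_0$.
For $p\ge1$, let $W_p(U_0,U_1,U)$ be the space of all quadratic maps $Q:U\to\bigwedge^{p-1}U_0^\perp$ such that
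$$\iota_xQ(x)=0\ \mbox{ for all }x\in U\qquad\mbox{and}\qquad Q(x)=0\ \mbox{ for all }x\in U_1.$$
If $Z$ spans $\PP^{n-1}$, then $\Tor_p^S(S/I_Z,K)_{p+1}$ is the kernel of the Koszul map
$\bigwedge^{p-1}V\otimes(I_Z)_2\to\bigwedge^{p-2}V\otimes S_3$. Hence
\begin{equation}\label{strandspace}
\beta_{p,p+1}=\dim\{Q\in W_p(0,0,V^*):Q\mbox{ vanishes on }Z\}.
\end{equation}

We write $Q(x,u)=Q(x+u)-Q(x)-Q(u)$ for the polarization of $Q$.
The last lemma of this section is a form of the projection of syzygies studied in \cite{Eh,Ap}.

\begin{lemma}\label{contract}
Let $p\ge2$ and $e\in U\setminus U_0$, where $e\in U_1$ if $U_1\ne U_0$.
Let $D\subset U$ be a subspace containing $e$ such that $D\supset U_0$ or $D\subset U_0+Ke$.
Set $U'=U/(Ke+D\cap U_0)$, and let $U_0'$ and $U_1'$ be the images in $U'$ of $U_0$ and $D+U_0$.
Suppose that $Q\in W_p(U_0,U_1,U)$ satisfies $Q(e)=0$ and $Q(e,u)=0$ for all $u\in D$.
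\begin{itemize}
\item[(i)] The map $\iota_eQ$ descends to an element of $W_{p-1}(U_0',U_1',U')$.
\item[(ii)] If $\iota_eQ=0$, then $Q\in W_p(U_0+Ke,\ U_1+Ke,\ U)$.
\end{itemize}
\end{lemma}

\begin{proof}
Polarizing $\iota_xQ(x)=0$, we obtain for all $x,y,u\in U$
\begin{align}
\iota_uQ(x)+\iota_xQ(x,u)&=0,\label{pol1}\\
\iota_uQ(x,y)+\iota_xQ(y,u)+\iota_yQ(x,u)&=0.\label{pol2}
\end{align}

(i) Let $R=\iota_eQ$. It takes values in $\bigwedge^{p-2}(U_0+Ke)^\perp$, and $\iota_xR(x)=-\iota_e\iota_xQ(x)=0$.
By \eqref{pol1} we have $R(x)=-\iota_xQ(x,e)$, so $R$ vanishes on $D$.
It vanishes on $U_0$ because $Q$ does.
Again by \eqref{pol1}, $R(e,x)=-\iota_xQ(e)=0$ for all $x$.
If $y\in D\cap U_0$, then \eqref{pol2} gives
$$R(x,y)=-\iota_xQ(y,e)-\iota_yQ(x,e)=0,$$
since $\iota_y$ is zero on $\bigwedge U_0^\perp$.
Thus $R$ is invariant under translation by $Ke+D\cap U_0$, and it descends to $U'$.
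It vanishes on $U_1'$, which is the image of $D$ or of $U_0$.

(ii) The values of $Q$ lie in $\bigwedge^{p-1}(U_0+Ke)^\perp$.
If $U_1\ne U_0$, then $U_1+Ke=U_1$ and we are done.
Otherwise let $u\in U_1+Ke=U_0+Ke$.
By \eqref{pol1}, $\iota_xQ(u)=-\iota_uQ(u,x)=0$ for all $x$.
Since $p-1\ge1$, this forces $Q(u)=0$.
\end{proof}

\section{Property $N_p$ and the linear strand}

We first prove Theorem \ref{main}. For positive real parameters $a$ and $\lambda$, define
$$\Phi(p,r,g)=\frac{(r+g)^2}{ap+2\lambda}-\frac{g^2}{2\lambda}.$$
This function is non-increasing in $p$, and $\Phi(p,0,g)\le0$.
It is designed to drop by little more than $m$ in each step of Lemma \ref{step}, for all $j$ at once,
when $m$ is close to $bg/\lambda$ and $c_j$ is close to $jm/b$.

\begin{lemma}\label{drop}
Let $0\le j\le p$, and let $\Delta=\Phi(p,r,g)-\Phi(p-j,\,r-b,\,g+b-c)$. If $j\ge1$, then
$$\Delta\le\frac{c^2}{aj}+\frac g\lambda(b-c)+\frac{(b-c)^2}{2\lambda}.$$
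If $j=c=0$, then $\Delta=gb/\lambda+b^2/(2\lambda)$.
\end{lemma}

\begin{proof}
Let $s=r+g$. For $j\ge1$ the Cauchy--Schwarz inequality gives
$$\frac{s^2}{ap+2\lambda}\le\frac{(s-c)^2}{a(p-j)+2\lambda}+\frac{c^2}{aj}.$$
Both claims now follow from $(g+b-c)^2-g^2=2g(b-c)+(b-c)^2$.
\end{proof}

\begin{lemma}\label{blocks}
Fix an integer $b\ge1$, and take $a=1+1/b$ and $\lambda=b^2$.
If $b$ divides $r$, $g\ge b$, and $(1+8/b)\,\gamma\le\Phi(p,r,g)$, then $(p,r,g,\gamma)$ is good.
\end{lemma}

\begin{proof}
We use induction on $r$. If $r=0$, then $\gamma=0$. Let $r\ge b$, and set
$$m=\max\{b,\lceil g/b\rceil\},\qquad\mu=m/b,\qquad c_j=\min\{m,\lfloor j\mu\rfloor+2\}\ \mbox{ for }j\ge1.$$
Then $\mu\ge1$ and $c_j\le m\le g$. In particular $g+b-c_j\ge b$.
Condition (a) of Lemma \ref{step} holds by Lemma \ref{elliptic}.
If $\gamma\le m$, that lemma shows that $(p,r,g,m)$ is good, and we are done.
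Assume $\gamma>m$.
Condition (b) follows from the induction hypothesis once we show, for $0\le j\le\min\{b,p\}$ and $c=c_j$, that
\begin{equation}\label{goal}
\Delta\le m+8\mu=(1+8/b)\,m.
\end{equation}

For $j=0$ we have $\Delta=g/b+1/2\le m+1/2$. Let $j\ge1$. Since $j\le b$ and $b+1\le2b$,
$$\frac{(b-c)^2}{2b^2}\le\frac12+\frac{c^2}{2b^2}\le\frac12+\frac{c^2}{(b+1)j}.$$
So Lemma \ref{drop} gives
$$\Delta\le\frac{c^2}j+\frac g{b^2}(b-c)+\frac12.$$
We claim that $\frac g{b^2}(b-c)\le\mu(b-c)+\mu$.
If $c\le b$, this holds because $g/b^2\le\mu$.
If $c>b$, then $m>b$, so $m=\lceil g/b\rceil$ and $\mu-g/b^2<1/b$.
In this case $(\mu-g/b^2)(c-b)\le c/b\le\mu$, which proves the claim.
Using $c\le j\mu+2$, we conclude that
$$\Delta\le m+\frac{c\,(c-j\mu)}j+\mu+\frac12\le m+\frac{2c}j+\mu+\frac12\le m+3\mu+\frac92.$$
As $\mu\ge1$, this proves \eqref{goal}.
\end{proof}

\begin{lemma}\label{single}
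Fix a real number $\lambda\ge1$, and define $a$ by $1/a=1-1/(2\lambda)$.
If $\gamma\le\Phi(p,r,g)-3r/2$, then $(p,r,g,\gamma)$ is good.
\end{lemma}

\begin{proof}
Again we use induction on $r$, the case $r=0$ being trivial.
We apply Lemma \ref{step} with $b=1$ and $c_1=m=\lfloor g/\lambda\rfloor\le g$.
Condition (a) holds when the $z_i$ form a basis.
As in the previous proof, it is enough to show that $\Delta\le m+3/2$ for $j\le\min\{1,p\}$.
If $c=0$, then Lemma \ref{drop} gives $\Delta\le g/\lambda+1/(2\lambda)\le m+3/2$.
Otherwise $j=1$ and $c=m\ge1$, and
$$\Delta\le\Big(1-\frac1{2\lambda}\Big)m^2+m(1-m)+\frac{m^2}{2\lambda}=m.\qedhere$$
\end{proof}

\begin{proposition}\label{surj}
Let $p\ge1$ and $\gamma\ge0$. If one of the two inequalities of Theorem \ref{main} holds, then $(p,n,0,\gamma)$ is good.
\end{proposition}

\begin{proof}
For (ii), apply Lemma \ref{single} with $2\lambda=1+\sqrt p$.
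Then $a=1+1/\sqrt p$, and $\Phi(p,n,0)=n^2/(\sqrt p+1)^2$.

For (i), we may assume $\gamma\ge1$.
Let $b=\lceil p^{1/3}\rceil$, so that $p^{1/3}\le b\le2p^{1/3}$, and take $a$ and $\lambda$ as in Lemma \ref{blocks}.
The hypothesis gives $n^2>57p^{2/3}>4b^2$, hence $n>2b$.
Choose $g$ with $b\le g<2b$ such that $b$ divides $n-g$.
We apply Lemma \ref{step} to $(p,n,0,\gamma)$, removing $g$ variables, with $m=0$ and all $c_j=0$.
This reduces us to showing that $(p-j,n-g,g,\gamma)$ is good for $0\le j\le p$. We have
$$\Phi(p-j,n-g,g)\ge\frac{n^2}{ap+2b^2}-2$$
and
$$\Big(1+\frac8b\Big)(ap+2b^2)=p+\frac{9p}b+\frac{8p}{b^2}+2b^2+16b\le p+57p^{2/3}.$$
Therefore $(1+8/b)\,\gamma\le\Phi(p-j,n-g,g)$, and Lemma \ref{blocks} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Each of the two inequalities remains true when $p$ is replaced by a smaller positive integer $i$.
By Proposition \ref{surj} and Lemma \ref{koszul}, $\beta_{i-1,i+1}=0$ for $1\le i\le p$.
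\end{proof}

We turn to the linear strand.

\begin{proposition}\label{inj}
Let $U_0\subset U_1\subset U$ be vector spaces and $p,m$ positive integers. Assume
$$pm\ge2\dim U-\dim U_1\qquad\mbox{and}\qquad\gamma\ge m\dim(U/U_0).$$
Then no non-zero element of $W_p(U_0,U_1,U)$ vanishes at $\gamma$ general vectors of $U$.
\end{proposition}

\begin{proof}
Let $s=\dim U$, $\ell=\dim U_1$, $g=\dim U_0$ and $r=s-g$. We use induction on $r$.
If $U_1=U$, in particular if $r=0$, then $W_p(U_0,U_1,U)=0$.

Suppose $p=1$. Then $s\le2s-\ell\le m$.
The space $W_1(U_0,U_1,U)$ consists of quadratic forms in the ideal generated by $U_0^\perp$, so its dimension is at most $rs\le\gamma$.
Each general vector lowers the dimension of a non-zero space of forms, and the assertion follows.

Let $p\ge2$ and $U_1\ne U$. Choose $e$ as in Lemma \ref{contract}, and choose $D\ni e$ as follows.
\begin{itemize}
\item[(1)] If $U_1\ne U_0$, take $D\supset U_1$ of dimension $\min\{\ell+m-1,s\}$.
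\item[(2)] If $U_1=U_0$ and $g\ge m-1$, take $D\subset U_0+Ke$ of dimension $m$.
\item[(3)] If $U_1=U_0$ and $g<m-1$, take $D\supset U_0+Ke$ of dimension $\min\{m,s\}$.
\end{itemize}
In each case there are $u_1,\dots,u_{m-1}\in D$ that span $D$ together with $e$ and, in case (1), with $U_1$.
Consider the following $m$ conditions on $Q\in W_p(U_0,U_1,U)$:
\begin{equation}\label{tangent}
Q(e)=0,\qquad Q(e,u_1)=\dots=Q(e,u_{m-1})=0.
\end{equation}
They imply $Q(e,u)=0$ for all $u\in D$. In case (1) this uses that $e\in U_1$ and that $Q$ vanishes on $U_1$.

Let $U_0'\subset U_1'\subset U'$ be as in Lemma \ref{contract}. Then $\dim(U'/U_0')=r-1$.
If $D=U$, then $U_1'=U'$.
Otherwise the pair $(\dim U',\dim U_1')$ is, in the three cases,
$$(s-g-1,\ \ell+m-g-2),\qquad(s-m,\ g-m+1),\qquad(s-g-1,\ m-g-1).$$
Since $\ell=g$ in cases (2) and (3), each of these gives
$$2\dim U'-\dim U_1'\le2s-\ell-m\le(p-1)m.$$

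Let $x_1,\dots,x_{\gamma-m}$ be general vectors of $U$, and note that $\gamma-m\ge m(r-1)$.
Suppose that $Q$ satisfies \eqref{tangent} and vanishes at all the $x_i$.
By Lemma \ref{contract}(i), $\iota_eQ$ is an element of $W_{p-1}(U_0',U_1',U')$, and it vanishes at the images of the $x_i$.
So $\iota_eQ=0$, by the induction hypothesis or because $U_1'=U'$.
By Lemma \ref{contract}(ii), $Q$ then lies in $W_p(U_0+Ke,U_1+Ke,U)$.
The induction hypothesis applies to this triple too, and gives $Q=0$.

Finally, for $\tau\ne0$, the vanishing of $Q$ at $e$ and at the vectors $e+\tau u_i$ is equivalent to
$$Q(e)=0,\qquad Q(e,u_i)+\tau Q(u_i)=0\quad(1\le i\le m-1).$$
At $\tau=0$ these conditions become \eqref{tangent}.
By semicontinuity of the rank, for general $\tau$ no non-zero $Q$ vanishes at the $\gamma$ vectors $e$, $e+\tau u_i$ and $x_i$.
The same then holds for $\gamma$ general vectors.
\end{proof}

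\begin{proof}[Proof of Theorem \ref{strand}]
Apply Proposition \ref{inj} with $U_0=U_1=0$, $U=V^*$ and $m=\lceil2n/p\rceil$, and use \eqref{strandspace}.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{index} and \ref{window}]
Since $\gamma\ge n$, we have $t\le\gamma$ and $n^2/(\gamma+2)\ge t-2$.
Hence every positive integer $p\le t-57t^{2/3}-2$ satisfies Theorem \ref{main}(i).
This gives the lower bound in Corollary \ref{index} and the first case of Corollary \ref{window}(ii).

Let $\gamma>n$ and $q=\ind(Z)$.
By \eqref{euler} with $p=n$ we have $\beta_{n-1,n+1}\ne0$, so $q\le n-2$.
Then \eqref{euler} with $p=q+1$ gives $q+2\le n(n+1)/\gamma\le t+1$.
This completes the proof of Corollary \ref{index}.

By \eqref{euler}, $\beta_{p,p+1}\ne0$ whenever $1\le p<n(n+1)/\gamma-1$, so the linear strand has length at least $t-2$.
The hypothesis of Theorem \ref{strand} is equivalent to $p\ge2n/\lfloor\gamma/n\rfloor$, and $\lfloor\gamma/n\rfloor\ge\gamma/(2n)$.
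This proves the rest of Corollary \ref{window}(i) and (ii).

For (iii), let $\gamma_1$ be the integer part of $n^2/(p+57p^{2/3})-2$.
If $\gamma\le\gamma_1$, then $\beta_{p-1,p+1}=0$.
Otherwise Proposition \ref{surj}, applied to a subset of $Z$, shows that $\varphi_p$ has rank at least $\gamma_1\binom{n-1}{p-1}$;
this is trivially true if $\gamma_1\le0$.
By Lemma \ref{koszul},
$$\beta_{p,p+1}\le\binom{n-1}{p-1}\left(\frac{n(n+1)}{p+1}-\gamma_1\right).$$
Since $p\le n$, we have $n(n+1)/(p+1)\le n^2/p$ and $n^2/p\ge p^{1/3}$.
So the second factor is at most
$$\frac{n^2}p-\frac{n^2}{p+57p^{2/3}}+3\le60\,p^{-1/3}\,\frac{n^2}p.$$
The identity $\frac np\binom{n-1}{p-1}=\binom np$ finishes the proof.
\end{proof}

\begin{remark}
Special position cannot improve Theorem \ref{main} beyond its lower order terms.
Indeed, Lemma \ref{koszul} and \eqref{euler} hold for every spanning set that imposes independent conditions on quadrics.
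Thus the largest cardinality of such a set in $\PP^{n-1}$ with property $N_p$ is $(1+O(p^{-1/3}))\,n^2/p$, uniformly for $1\le p\le n-2$.
On the other hand, Theorem \ref{epsw} shows that the condition of Theorem \ref{main} cannot be replaced by the exact bound $\gamma\le n(n+1)/(p+1)$.
Otherwise $\beta_{p-1,p+1}$ would vanish whenever predicted.
We do not claim that the exponent $2/3$ is optimal.
\end{remark}

\begin{remark}
Our results concern general points. They apply to random codes when the field is large enough in terms of $n$,
but they do not prove the heuristic of \cite{Ra} over a fixed finite field.
\end{remark}

\end{document}
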